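\documentclass[11pt]{article}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amsfonts,amsthm,amssymb}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{conj}{Conjecture}
\newtheorem*{claim}{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\dich}{\vec{\chi}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}
\DeclareMathOperator{\Bin}{Bin}

\title{The acyclic and dichromatic numbers of oriented triangle-free graphs, up to a factor of $\sqrt2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Among oriented triangle-free graphs on $n$ vertices, let $\vec a(n)$ be the smallest acyclic number and $\vec t(n)$ the largest dichromatic number. We prove that
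$(1-o(1))\sqrt{n\log n}\le \vec a(n)\le(\sqrt2+o(1))\sqrt{n\log n}$ and
$(\sqrt{2/\ee}-o(1))\sqrt{n/\log n}\le \vec t(n)\le(2/\sqrt{\ee}+o(1))\sqrt{n/\log n}$.
This improves all four bounds of Aboulker, Havet, Pirot, and Schabanel, and confirms their conjectures on $\vec a(n)$ and $\vec t(n)$. We also show that $\sqrt2$ and $\sqrt{2/\ee}$ are the exact constants for random orientations of triangle-free graphs in which few pairs of vertices have a very large common neighbourhood.
\end{abstract}

\section{Introduction}

A graph is \emph{triangle-free} if no three of its vertices are pairwise adjacent. We write $\alpha(G)$, $\chi(G)$ and $\Delta(G)$ for the independence number, the chromatic number and the maximum degree of a graph $G$. All logarithms are natural.

Let $Q(3,n)$ be the smallest independence number of a triangle-free graph of order $n$. Its order of magnitude was found by Ajtai, Koml\'os, and Szemer\'edi~\cite{AKS} and Kim~\cite{KimR}. The best known bounds are
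\[
\big(1/\sqrt2-o(1)\big)\sqrt{n\log n}\le Q(3,n)\le(1+o(1))\sqrt{n\log n}.
\]
The first is due to Shearer~\cite{She}. The second was proved by Hefty, Horn, King, and Pfender~\cite{HHKP}, following work of Campos, Jenssen, Michelen, and Sahasrabudhe~\cite{CJMS}. On the colouring side, Molloy~\cite{Mol} showed that every triangle-free graph of maximum degree at most $\Delta$ satisfies
\begin{equation}\label{eq:molloy}
\chi(G)\le(\rho+o(1))\frac{\Delta}{\log\Delta}\qquad\text{as }\Delta\to\infty,
\end{equation}
with $\rho=1$. Random graphs show that $\rho$ cannot be smaller than $1/2$, and closing this gap is a well-known open problem. Davies and Illingworth~\cite{DI} deduced from~\eqref{eq:molloy} that $\chi(G)\le(2+o(1))\sqrt{n/\log n}$ when $G$ is triangle-free of order $n$.

\medskip

Now let $D$ be an oriented graph. A set of vertices is \emph{acyclic} if it contains no directed cycle of $D$. The \emph{acyclic number} $\vec\alpha(D)$ is the size of a largest such set. A \emph{dicolouring} is a partition of $V(D)$ into acyclic sets, and the \emph{dichromatic number} $\dich(D)$ is the fewest parts in a dicolouring. Aboulker, Havet, Pirot, and Schabanel~\cite{AHPS} introduced
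\[
\vec a(n)=\min\vec\alpha(D)\qquad\text{and}\qquad\vec t(n)=\max\dich(D),
\]
where $D$ ranges over the orientations of triangle-free graphs of order $n$. They proved
\begin{align}
\big(1/\sqrt2-o(1)\big)\sqrt{n\log n}&\le\vec a(n)\le O(\sqrt n\log n),\notag\\
\Omega(\sqrt n/\log n)&\le\vec t(n)\le\big(\sqrt2+o(1)\big)\sqrt{n/\log n},\label{eq:old}
\end{align}
and conjectured that $\vec a(n)=\Theta(\sqrt{n\log n})$ and $\vec t(n)=\Theta(\sqrt{n/\log n})$.

\subsection*{Our results}

We determine both functions up to a factor of $\sqrt2+o(1)$.

\begin{thm}\label{thm:main}
As $n\to\infty$,
\begin{align*}
(1-o(1))\sqrt{n\log n}&\le\vec a(n)\le\big(\sqrt2+o(1)\big)\sqrt{n\log n},\\
\Big(\sqrt{2/\ee}-o(1)\Big)\sqrt{\frac n{\log n}}&\le\vec t(n)\le\Big(2/\sqrt{\ee}+o(1)\Big)\sqrt{\frac n{\log n}}.
\end{align*}
\end{thm}

Here $\sqrt{2/\ee}\approx0.858$ and $2/\sqrt\ee\approx1.213$. In Subsection~\ref{sec:constr} we orient the graph of~\cite{HHKP} at random. We show that each of its acyclic sets is either as small as in a random oriented graph of the same density (see~\cite{SS}), or almost contained in two sets from a small family of independent sets. This description gives more than the bound $\vec t(n)\ge n/\vec a(n)$, which would only yield the constant $1/\sqrt2$. In Subsection~\ref{sec:upper} we prove the other two bounds. The main idea for $\vec t(n)$ is to remove neighbourhoods according to an optimal random rule, rather than greedily as in~\cite{AHPS,DI}.

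The remaining factor of $\sqrt2$ comes only from the uncertainty in~\eqref{eq:molloy}: if~\eqref{eq:molloy} holds with $\rho=1/2$, then both of our constructions are asymptotically optimal (Theorem~\ref{thm:upper}). For random orientations we can bypass this problem, under a weak assumption. Say that two distinct vertices are \emph{similar} if they have more than $\sqrt n/\log^2n$ common neighbours.

\begin{thm}\label{thm:random}
Let $G$ be a triangle-free graph of order $n$ with at most $n^{7/6}$ pairs of similar vertices, and let $D$ be a uniformly random orientation of $G$. With probability $1-o(1)$,
\[
\vec\alpha(D)\ge\big(\sqrt2-o(1)\big)\sqrt{n\log n}\qquad\text{and}\qquad\dich(D)\le\Big(\sqrt{2/\ee}+o(1)\Big)\sqrt{\frac n{\log n}}.
\]
Both constants are best possible.
\end{thm}

Theorem~\ref{thm:random} is proved in Section~\ref{sec:random}. We have not been able to remove the assumption on similar pairs, nor to treat arbitrary orientations. We therefore leave the following open.

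\begin{conj}
$\vec a(n)\sim\sqrt{2n\log n}$ and $\vec t(n)\sim\sqrt{2n/(\ee\log n)}$.
\end{conj}

\section{Preliminary results}

Throughout the paper we put
\[
\ell\coloneqq\sqrt{n\log n},\qquad\text{so that}\qquad n/\ell=\ell/\log n=\sqrt{n/\log n}.
\]
Asymptotic notation refers to $n\to\infty$ with the constants $c$ and $\eps$ fixed, and \emph{whp} means with probability $1-o(1)$. Random orientations are uniform. We write $e(X)$ for the number of edges of $G[X]$.

\subsection{Probabilistic tools}

\begin{lemma}[Chernoff's bound]\label{lem:chernoff}
Let $Y$ be a sum of independent variables with values in $[0,b]$. If $M\ge\EE Y$ and $0<\delta\le1$, then $\PP[|Y-\EE Y|\ge\delta M]\le2\ee^{-\delta^2M/(3b)}$. The same holds for negatively associated indicator variables~\cite{DR}.
\end{lemma}

\begin{lemma}[McDiarmid's inequality]\label{lem:mcd}
Let $f$ be a function of $N$ independent variables, each of which can change $f$ by at most $b$. Then $\PP[|f-\EE f|\ge x]\le2\ee^{-2x^2/(Nb^2)}$ for all $x>0$.
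\end{lemma}

\subsection{Two facts on orientations}

Given a total order on $V(D)$, the \emph{backedge graph} consists of the arcs that go from a larger vertex to a smaller one. Its independent sets are acyclic in $D$. It is shown in~\cite{AHPS} that some order gives a backedge graph of maximum degree at most $\Delta(D)/2$. Hence, if~\eqref{eq:molloy} holds with a constant $\rho$, then every oriented triangle-free graph of maximum degree at most $\Delta=n^{1/2+o(1)}$ satisfies
\begin{equation}\label{eq:degree}
\dich(D)\le(\rho+o(1))\,\Delta/\log n.
\end{equation}
We dispose of small sets of vertices using~\eqref{eq:old}, which gives, for $n$ large,
\begin{equation}\label{eq:left}
\dich(D)\le2\sqrt\eps\;n/\ell\quad\text{if $D$ is triangle-free and }|V(D)|\le\eps n.
\end{equation}

The next lemma rests on a classical bound for the number of acyclic orientations~\cite{MT}.

\begin{lemma}\label{lem:acyclic}
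For every $\beta>1/2$ there is a constant $C$ such that, in a random orientation of any graph $G$, a given set $X$ is acyclic with probability at most $C^{|X|}\beta^{e(X)}$.
\end{lemma}

\begin{proof}
If two distinct orientations of $G[X]$ have the same out-degrees, then the arcs on which they differ contain a directed cycle. So $G[X]$ has at most $\prod_{v\in X}(\deg_{G[X]}(v)+1)$ acyclic orientations, out of $2^{e(X)}$. Choose $C$ such that $d+1\le C(2\beta)^{d/2}$ for all $d\ge0$.
\end{proof}

\section{Bounds on $\vec a(n)$ and $\vec t(n)$}

\subsection{Upper bound on $\vec a(n)$ and lower bound on $\vec t(n)$}\label{sec:constr}

We use the construction of~\cite{HHKP}, with the deletion rule of Andrades, Campos, and Morris~\cite{ACM}. Fix $c>0$ and $0<\eps<1$, and let
\[
p\coloneqq c\ell/n,\qquad s\coloneqq\log^2n,\qquad m\coloneqq\ceil{n/s},\qquad k_0\coloneqq\ceil{(2c+2/c+4)\ell}.
\]
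Note that $p\ell=c\log n$. Let $R$ and $B$ be disjoint sets of $m$ \emph{labels} each. Every vertex $v$ of $V=\{1,\dots,n\}$ receives labels $\pi_R(v)\in R$ and $\pi_B(v)\in B$, uniformly and independently. Let $H$ be the random graph on $R\cup B$ in which each pair inside $R$ or inside $B$ is an edge independently with probability $p$. For a label $w$, let
\[
S_w\coloneqq\{v\in V:\text{a label of $v$ is adjacent to $w$ in }H\}.
\]
Two vertices $u,v\in V$ are adjacent in $G$ if $\pi_R(u)\pi_R(v)$ or $\pi_B(u)\pi_B(v)$ is an edge of $H$, and no set $S_w$ contains both $u$ and $v$.

The graph $G$ is triangle-free. Indeed, two edges $uv,uv'$ of a triangle would come from the same side, say $R$, and then $v,v'\in S_{\pi_R(u)}$.

Call $X\subseteq V$ \emph{relevant} if $\ell/c\le|X|\le k_0$. For each $X$ we fix subsets $X_R,X_B\subseteq X$ that $\pi_R$ and $\pi_B$ map bijectively onto $\pi_R(X)$ and $\pi_B(X)$, respectively. We put $z(X)\coloneqq|X_R|+|X_B|-|X|$.

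\begin{lemma}\label{lem:labels}
Whp each label is carried by at most $2s$ vertices and, for all $k$ and $z$, there are at most $n^{z/2+o(\ell)}$ relevant sets $X$ with $|X|=k$ and $z(X)=z$.
\end{lemma}

\begin{proof}
The first statement follows from Lemma~\ref{lem:chernoff}. For the second, reveal the $2k$ labels of a $k$-set $X$ one at a time. Each repeats an earlier one with conditional probability at most $k/m$, and $z(X)=z$ means that there are $k-z$ repetitions. So the expected number of such sets is at most $\binom nk4^k(k/m)^{k-z}$. This is $n^{z/2+o(\ell)}$, since $n/k$ and $m/k$ are both $n^{1/2+o(1)}$. Apply Markov's inequality and a union bound over the $O(\ell^2)$ pairs $(k,z)$.
\end{proof}

From now on we fix labels as in Lemma~\ref{lem:labels}, so that only $H$ is random.

\begin{lemma}\label{lem:H}
Whp the following hold.
\begin{enumerate}[label=(\roman*)]
\item\label{H1} $\Delta(H)\le2pm$, $|S_w|\le(c+\eps)\ell$, and $|S_w\cap S_{w'}|\le\log^4n$ for all distinct labels $w,w'$.
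\item\label{H2} For every set $W$ of at most $\sqrt n$ labels, at least $((1-p)^{|W|}-\eps)n$ vertices lie outside $\bigcup_{w\in W}S_w$.
\end{enumerate}
\end{lemma}

\begin{proof}
The size of $S_w$ is a sum of independent $[0,2s]$-valued variables, with mean at most $c\ell$. The size of $S_w\cap S_{w'}$ is such a sum with mean $O(\log n)$; if $w$ and $w'$ lie on different sides, we first condition on a set $S_w$ of size $O(\ell)$. So~\ref{H1} follows from Lemma~\ref{lem:chernoff}.

For~\ref{H2}, count the vertices whose labels are neither in $W$ nor adjacent to $W$. The mean is at least $(n-2s|W|)(1-p)^{|W|}$. The count is a function of the independent events ``$y$ has a neighbour in $W$'', for $y\notin W$, each of which changes it by at most $2s$. By Lemma~\ref{lem:mcd}, \ref{H2} fails for $W$ with probability $\ee^{-\Omega(n/s)}$, and there are $\ee^{O(\sqrt n\log n)}$ sets $W$.
\end{proof}

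A \emph{slot} of $X$ is a pair of labels inside $\pi_R(X)$ or inside $\pi_B(X)$. Its \emph{lift} is the corresponding pair of vertices of $X_R$ or $X_B$. Each pair of vertices is the lift of at most two slots. A slot is \emph{blocked by} a label $w$ if its lift is contained in $S_w$. If a slot is an edge of $H$ and is not blocked, then its lift is an edge of $G$.

The next lemma says that few labels are responsible for almost all deleted edges. The first part of its proof follows~\cite{HHKP}, and the second is close to an argument of~\cite{ACM}.

\begin{lemma}\label{lem:blocked}
Whp, for every relevant $X$ there is a set $W_X$ of at most $n^{0.2}$ labels such that only $o(\ell\log n)$ slots of $X$ are edges of $H$ blocked by a label outside $W_X$.
\end{lemma}

\begin{proof}
There are $\ee^{O(\ell\log n)}$ relevant sets. So we may fix $X$ and ignore events of probability $\ee^{-\omega(\ell\log n)}$. Let $Y=\pi_R(X)\cup\pi_B(X)$ and $d(w)=|N_H(w)\cap Y|$, so that $|S_w\cap X|\le2s\,d(w)$. Call $w$ \emph{low} if $d(w)\le n^{0.1}$ and \emph{high} otherwise. Put $W_X=\{w:d(w)>n^{0.4}\}$.

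Suppose that the sum of $d(w)$ over the high labels exceeds $\ell\log n$. Then some set $W'$ of at most $n^{0.4+o(1)}$ labels is joined to $Y$ by at least $j_0=\ceil{\frac12\ell\log n}$ edges. For a given $W'$, this has probability at most $(\ee p|W'||Y|/j_0)^{j_0}=\ee^{-\Omega(\ell\log^2n)}$, and there are $\ee^{o(\ell)}$ choices of $W'$. So we may assume that the sum is at most $\ell\log n$. In particular $|W_X|\le n^{0.2}$.

We now count the pairs of $X$ that lie in some $S_w$ with $w\notin W_X$. The high labels outside $W_X$ account for at most $4s^2n^{0.4}\ell\log n=o(n)$ pairs, and the low labels in $Y$ for at most $4s^2n^{0.2}|Y|=o(n)$ pairs. At most $4sk_0=o(n)$ pairs of $X$ share a label. For $w\notin Y$, let $Q_w$ be the number of pairs of $S_w\cap X$ sharing no label if $w$ is low, and $0$ otherwise. These variables are independent and at most $4s^2n^{0.2}$, and their sum has mean at most $2mp^2k_0^2=O(n)$. By Lemma~\ref{lem:chernoff}, their sum is $O(n)$ except with probability $\exp(-n^{0.8-o(1)})$. We may thus assume that the labels outside $W_X$ block at most $N$ slots, for some fixed $N=O(n)$.

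Fix a set $W$ of at most $n^{0.2}$ labels; there are $\ee^{o(\ell)}$ choices. Let $\mathcal B(H)$ be the set of slots blocked by a label outside $W$, and note that it increases with $H$. Let $j=\lceil\ell\log n/\sqrt{\log\log n}\,\rceil$. It remains to bound the probability that
\begin{equation}\label{eq:switch}
|\mathcal B(H)|\le N\qquad\text{and}\qquad|\mathcal B(H)\cap E(H)|\ge5j.
\end{equation}
For each $f\in\mathcal B(H)\cap E(H)$, choose at most two edges of $H$ that witness $f\in\mathcal B(H)$. They differ from $f$, because no vertex carrying the label $w$ belongs to $S_w$. The underlying graph of a digraph with out-degrees at most $2$ is $5$-colourable. So, under~\eqref{eq:switch}, there is a set $F\subseteq\mathcal B(H)\cap E(H)$ of size $j$ that contains none of the witnesses of its members. Then $H'=H-F$ satisfies $F\subseteq\mathcal B(H')$ and $|\mathcal B(H')|\le N$. Also, $H$ is $(p/(1-p))^j$ times as likely as $H'$. Summing over $H'$ and $F$, the probability of~\eqref{eq:switch} is at most
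\[
\binom Nj\Big(\frac p{1-p}\Big)^j\le\big(O(\ell)/j\big)^j=\ee^{-\omega(\ell\log n)}.\qedhere
\]
\end{proof}

Let $X$ be relevant and let $W$ be a set of at most $n^{0.2}$ labels. A slot of $X$ is \emph{free} if it is disjoint from $W$ and is blocked by no label of $W$. Let $P(X,W)$ be the number of free slots.

\begin{lemma}\label{lem:free}
Assume Lemma~\ref{lem:H}\ref{H1} holds, and write $k=|X|$, $z=z(X)$ and $P=P(X,W)$. Then $P\ge zk-o(\ell^2)$, and there are labels $w,w'$ with $|X\setminus(S_w\cup S_{w'})|\le3\sqrt P-z+o(\ell)$.
\end{lemma}

\begin{proof}
Only $o(\ell^2)$ slots meet $W$. Moreover, every $X'\subseteq X$ satisfies
\begin{equation}\label{eq:disjoint}
\sum_{w\in W}|S_w\cap X'|\le|X'|+|W|^2\log^4n=|X'|+o(\ell).
\end{equation}
Let $Z=X_R\cap X_B$ and $y=|Z|$, so that $y\le|X_R\cup X_B|=k+z-y\le k$. Both labellings are injective on $Z$, whence $|S_w\cap Z|\le\Delta(H)=o(\ell)$ for all $w$. By~\eqref{eq:disjoint}, the labels of $W$ block only $o(\ell^2)$ of the slots whose lift meets $Z$. There are $y(k+z-y)-y$ slots whose lift meets $Z$. Since $y(k+z-y)-zk=(y-z)(k-y)\ge0$, we get
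\[
P\ge\max\{zk,y^2\}-o(\ell^2).
\]

Choose a label $w$ that minimises $x_R=|X_R\setminus S_w|$. By~\eqref{eq:disjoint}, the labels of $W$ block at most $\frac12(|X_R|-x_R)|X_R|+o(\ell^2)$ slots inside $\pi_R(X)$. So at least $x_R^2/2-o(\ell^2)$ of these slots are free. Defining $w'$ and $x_B$ in the same way from $X_B$, we obtain $P\ge(x_R+x_B)^2/4-o(\ell^2)$. Therefore
\[
|X\setminus(S_w\cup S_{w'})|\le x_R+x_B+(y-z)\le3\sqrt P-z+o(\ell).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:structure}
Whp $G$ has the following property. In a random orientation of $G$, whp every acyclic set $X$ satisfies $|X|<(1+\eps)\ell/c$, or $|X\setminus(S_w\cup S_{w'})|\le\eps\ell$ for some labels $w,w'$.
\end{proposition}

\begin{proof}
Call $X$ \emph{bad} if it satisfies neither conclusion. By Lemma~\ref{lem:H}\ref{H1}, whp every set of size $k_0$ is bad. Subsets of acyclic sets are acyclic, so it suffices to show that no relevant bad set is acyclic.

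Define $\beta\in(1/2,2/3)$ by $(1-\beta)(1+\eps)=1/2+\eps/4$. Let $\zeta=\min\{\eps/5,c\eps^2/48\}$ and $\gamma=\eps\zeta/5$. We claim that, under Lemma~\ref{lem:H}\ref{H1}, every relevant bad $X$ and every $W$ satisfy
\begin{equation}\label{eq:cost}
(1-\beta)\,p\,P(X,W)\ge\big(z(X)/2+\gamma\ell\big)\log n.
\end{equation}
Write $z=z(X)$. If $z\le-\zeta\ell$, the right side is negative. If $z\ge\zeta\ell$, we use the first part of Lemma~\ref{lem:free} and $p|X|\ge(1+\eps)\log n$ to see that the left side is at least $((1/2+\eps/4)z-o(\ell))\log n$, which is enough. If $|z|<\zeta\ell$, the second part of Lemma~\ref{lem:free} gives $P(X,W)\ge\eps^2\ell^2/16$, so the left side is at least $\zeta\ell\log n$. This proves~\eqref{eq:cost}.

Let $e^*(X,W)$ be the number of distinct lifts of free slots that are edges of $H$. Condition on the edges of $H$ that meet $W$. This determines which slots are free, and exposes none of them. A pair that is the lift of $i\in\{1,2\}$ free slots is counted by $e^*(X,W)$ with probability at least $ip(1-p)$, independently of the other pairs. So the conditional expectation of $\beta^{e^*(X,W)}$ is at most $\exp(-(1-\beta)(1-p)pP(X,W))$.

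Let $\Sigma$ be the sum of $\beta^{e^*(X,W)}$ over the pairs $(X,W)$ that satisfy~\eqref{eq:cost}. Lemma~\ref{lem:labels} gives
\[
\EE\,\Sigma\le\sum_{k,z}n^{z/2+o(\ell)}\,n^{-z/2-\gamma\ell+o(\ell)}=n^{-\gamma\ell+o(\ell)},
\]
so whp $\Sigma\le n^{-\gamma\ell/2}$. Fix $H$ with this property and those of Lemmas~\ref{lem:H} and~\ref{lem:blocked}. Every relevant $X$ has $e(X)\ge e^*(X,W_X)-o(\ell\log n)$. By Lemma~\ref{lem:acyclic} and~\eqref{eq:cost}, the expected number of relevant bad sets that are acyclic in a random orientation is at most $n^{o(\ell)}\Sigma=o(1)$.
\end{proof}

\begin{thm}\label{thm:constr}
Fix $0<\eps<1$ and let $n$ be large. There are triangle-free graphs $G_1,G_2$ of order $n$, each with $O(n\log^2n)$ similar pairs, whose random orientations $D_1,D_2$ whp satisfy
\[
\vec\alpha(D_1)\le(\sqrt2+3\eps)\,\ell\qquad\text{and}\qquad\dich(D_2)\ge\big(\sqrt{2/\ee}-5\eps\big)\,n/\ell.
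\]
\end{thm}

\begin{proof}
Take $G$ as in Lemma~\ref{lem:H} and Proposition~\ref{prop:structure}. Since $N_G(u)\subseteq S_{\pi_R(u)}\cup S_{\pi_B(u)}$, two vertices that share no label have at most $4\log^4n$ common neighbours. So there are $O(sn)$ similar pairs. Let $D$ be an orientation that satisfies the conclusion of Proposition~\ref{prop:structure}. Then $\vec\alpha(D)\le\max\{(1+\eps)/c,\,2c+3\eps\}\,\ell$, and $c=1/\sqrt2$ gives $G_1$.

For $G_2$ we take $c=\sqrt{\ee/2}$. Consider a dicolouring of $D$. We may assume that it uses at most $n/\ell$ colours. Suppose that $yn/\ell$ of its classes have size less than $(1+\eps)\ell/c$, and that there are $xn/\ell$ other classes. Apart from at most $\eps n$ vertices, the latter classes are covered by at most $2xn/\ell$ sets $S_w$. By Lemma~\ref{lem:H}\ref{H2}, the small classes contain at least $(\ee^{-2cx}-3\eps)n$ vertices. Hence $y(1+\eps)/c\ge\ee^{-2cx}-3\eps$, and so $y\ge c\,\ee^{-2cx}-5\eps$. The inequality $\ee^{-u}\ge(2-u)/\ee$ gives $c\,\ee^{-2cx}\ge\sqrt{2/\ee}-x$. Thus $x+y\ge\sqrt{2/\ee}-5\eps$.
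\end{proof}

\subsection{Lower bound on $\vec a(n)$ and upper bound on $\vec t(n)$}\label{sec:upper}

Neighbourhoods in a triangle-free graph are independent, so each can be removed at the cost of one colour. Removing them greedily brings the maximum degree down to $\lambda$ in at most $n/\lambda$ steps. When there are few $4$-cycles, we can save a factor of $\ee$. Random neighbourhoods were used for fractional colouring in~\cite{CJKP}; here we optimise their distribution.

\begin{lemma}\label{lem:remove}
Let $0<\eps<1$ and $\lambda>0$. Let $F$ be a graph of order at most $n$ in which every vertex $u$ satisfies
\begin{equation}\label{eq:C4}
\sum_{v,v'\in N(u)}|N(v)\cap N(v')|\le\eps^5\lambda^3/5.
\end{equation}
Then one can delete at most $(1+\eps)n/(\ee\lambda)$ neighbourhoods and at most $\eps n$ further vertices so that the remaining graph has maximum degree at most $(1+\eps)\lambda$.
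\end{lemma}

\begin{proof}
Let $b=1/(\eps\lambda)$. For $x\in[0,b]^{V(F)}$, write $y_v=\sum_{u\in N(v)}x_u$ and $r_u=\sum_{v\in N(u)}\ee^{-y_v}$. Choose $x$ to minimise $\sum_v\ee^{-y_v}+\lambda\sum_ux_u$. The derivative of this function with respect to $x_u$ is $\lambda-r_u$. So $r_u\ge\lambda$ if $x_u>0$, and $r_u\le\lambda$ if $x_u<b$. Consequently
\[
\lambda\sum_ux_u\le\sum_ux_ur_u=\sum_vy_v\ee^{-y_v}\le n/\ee.
\]
In particular, at most $\eps n/2$ vertices have $x_u=b$.

Select each vertex $u$ independently with probability $1-\ee^{-x_u}\le x_u$, and delete the neighbourhoods of the selected vertices. By Markov's inequality, with probability at least $\eps/2$ we select at most $(1+\eps)n/(\ee\lambda)$ vertices.

A vertex $v$ survives with probability $\ee^{-y_v}$, and the survivals of $v$ and $v'$ have covariance at most $b|N(v)\cap N(v')|$. So if $x_u<b$, then the number of surviving neighbours of $u$ has mean at most $\lambda$ and, by~\eqref{eq:C4}, variance at most $\eps^4\lambda^2/5$. It exceeds $(1+\eps)\lambda$ with probability at most $\eps^2/5$. The probability that this happens for more than $\eps n/2$ such vertices is at most $2\eps/5<\eps/2$. Take an outcome with few selected vertices and few such failures, and delete the failing vertices together with those having $x_u=b$.
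\end{proof}

To remove assumption~\eqref{eq:C4}, we apply Lemma~\ref{lem:remove} only to the edges that lie in few $4$-cycles. The other edges are cut by a random partition built from a Gaussian vector, in the spirit of semidefinite rounding~\cite{KMS}.

\begin{lemma}\label{lem:partition}
Fix $0<\eps\le1/5$, let $\lambda=\Theta(\ell)$ and $q=\ceil{\log n}$, and let $n$ be large. The vertices of every triangle-free graph $G$ of order $n$ can be covered by at most $(1/\ee+2\eps)n/\lambda$ independent sets, one set of size at most $5\eps n$, and $q$ sets that each induce a graph of maximum degree at most $(1+6\eps)\lambda/q$.
\end{lemma}

\begin{proof}
Let $d=\lambda/\eps$. After greedily removing at most $\eps n/\lambda$ neighbourhoods, we are left with a graph of maximum degree at most $d$. Let $A$ be its adjacency matrix. For each of its edges $uv$, put $h(uv)=(A^3)_{uv}/d^2\in[0,1]$.

Define a decreasing sequence by $\delta_0=\eps^8/5$ and $\delta_{i+1}=\eps^{5+3/\delta_i}$. There are at most $nd/2$ edges. So, for some $i<\ceil{\eps^{-3}}$, at most $\eps^2n\lambda/2$ edges have $\delta_{i+1}<h\le\delta_i$. We call these edges \emph{medium}. Edges with smaller $h$ are \emph{light}, and those with larger $h$ are \emph{heavy}. Every vertex $u$ satisfies
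\begin{equation}\label{eq:light}
\sum_{v:\,uv\text{ light}}\ \sum_{v'\in N(u)}(A^2)_{vv'}=\sum_{v:\,uv\text{ light}}(A^3)_{uv}\le\delta_{i+1}d^3\le\eps^5\lambda^3/5.
\end{equation}
So Lemma~\ref{lem:remove} applies to the graph of light edges, whose neighbourhoods are independent in $G$. We have now removed at most $(1/\ee+2\eps)n/\lambda$ independent sets and $\eps n$ other vertices. Each vertex of the remaining set $U$ has at most $(1+\eps)\lambda$ light edges into $U$.

Let $L=3\log(1/\eps)/\delta_i$, which is bounded in terms of $\eps$, and note that $\ee^L\delta_{i+1}=\eps^5$. The matrix
\[
M=L\big(A^2/d-A^3/d^2\big)=Ld^{-2}A(dI-A)A
\]
is positive semidefinite, and $M_{vv'}\le L(A^2)_{vv'}/d\le L$ for all $v,v'$. Since there is no triangle, $M_{uv}=-Lh(uv)\le0$ for every edge $uv$. Let $g$ be a centred Gaussian vector with covariance matrix $M$, and put $\omega_v=\exp(g_v-M_{vv}/2)$. Then
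\[
\EE\,\omega_u=1,\qquad\EE\,\omega_u\omega_v=\ee^{M_{uv}},\qquad\EE\,\omega_u\omega_v\omega_{v'}=\ee^{M_{uv}+M_{uv'}+M_{vv'}}.
\]

For $u\in U$, let $Y_u=\sum_{v\in N(u)\cap U}\omega_v$. Write $Y_u=Y_u'+Y_u''$, where $Y_u'$ is the contribution of the light edges. Let $\PP_u$ be the probability measure with density $\omega_u$. Under $\PP_u$, the variable $Y_u'$ has mean at most $(1+\eps)\lambda$. Its variance is
\[
\sum_{v,v'}\ee^{M_{uv}+M_{uv'}}\big(\ee^{M_{vv'}}-1\big)\le\frac{\ee^L}d\sum_{v,v'}(A^2)_{vv'}\le\ee^L\delta_{i+1}d^2=\eps^3\lambda^2,
\]
where $v,v'$ range over the light neighbours of $u$ in $U$, and we used~\eqref{eq:light}. Hence $\PP_u[Y_u'>(1+2\eps)\lambda]\le\eps$. Under $\PP_u$, a medium edge contributes at most $1$ to the mean of $Y_u''$, and a heavy edge at most $\ee^{-L\delta_i}=\eps^3$. These means therefore sum to at most $2\eps^2n\lambda$ over $u\in U$. Markov's inequality gives $\sum_u\PP_u[Y_u''>\eps\lambda]\le2\eps n$, and so
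\begin{equation}\label{eq:tilt}
\sum_{u\in U}\EE\big[\omega_u\mathbf 1_{Y_u>(1+3\eps)\lambda}\big]\le3\eps n.
\end{equation}

Take independent copies $\omega^1,\dots,\omega^q$ of $\omega$, and define $Y_u^j$ from $\omega^j$. Discard $v\in U$ if $\sum_j\omega_v^j<(1-\eps)q$. As $\omega_v$ has variance at most $\ee^L$, this has probability $o(1)$. Every other vertex $v\in U$ independently joins one of $q$ parts, choosing part $j$ with probability proportional to $\omega_v^j$. This probability is at most $\omega_v^j/((1-\eps)q)$.

By~\eqref{eq:tilt}, the expected number of vertices $u$ that join a part $j$ with $Y_u^j>(1+3\eps)\lambda$ is at most $3\eps n/(1-\eps)$; we discard them. For any other vertex, given the weights and its part, its degree in that part is at most a sum of independent indicators with mean at most $(1+5\eps)\lambda/q$. This degree exceeds $(1+6\eps)\lambda/q$ with probability $o(1)$, and in that case we discard the vertex as well. In expectation, at most $4\eps n$ vertices of $U$ are discarded, so some outcome has the required properties.
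\end{proof}

The following theorem with $\rho=1$, together with Theorem~\ref{thm:constr}, proves Theorem~\ref{thm:main}.

\begin{thm}\label{thm:upper}
If~\eqref{eq:molloy} holds with a constant $\rho$, then
\[
\vec a(n)\ge\big(1/\sqrt\rho-o(1)\big)\,\ell\qquad\text{and}\qquad\vec t(n)\le\big(2\sqrt{\rho/\ee}+o(1)\big)\,n/\ell.
\]
\end{thm}

\begin{proof}
Let $D$ be an oriented triangle-free graph of order $n$. If $\Delta(D)\ge\ell/\sqrt\rho$, then some neighbourhood is an acyclic set of at least this size. Otherwise~\eqref{eq:degree} gives $\vec\alpha(D)\ge n/\dich(D)\ge(1/\sqrt\rho-o(1))\ell$.

For the second bound, apply Lemma~\ref{lem:partition} with $\lambda=\ell/\sqrt{\ee\rho}$, and colour its sets with disjoint palettes. By~\eqref{eq:degree} and~\eqref{eq:left},
\[
\dich(D)\le\Big(\frac1\ee+2\eps\Big)\frac n\lambda+2\sqrt{5\eps}\,\frac n\ell+(\rho+o(1))\frac{(1+6\eps)\lambda}{\log n}=\Big(2\sqrt{\rho/\ee}+O(\sqrt\eps)\Big)\frac n\ell.
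\]
As $\eps$ is arbitrarily small, the result follows.
\end{proof}

\section{Random orientations}\label{sec:random}

To prove Theorem~\ref{thm:random}, we show that a random orientation can be almost entirely dicoloured with half the number of colours that Molloy's theorem gives in~\eqref{eq:degree}. We first build a random improper colouring of $G$ by pruning lists in rounds, as in the semi-random method~\cite{KimB}. We then combine the second moment method with concentration, following an idea of Frieze~\cite{Fri}.

\begin{proposition}\label{prop:random}
Fix $c>0$ and $0<\eps<1$, and let $\Delta=c\ell$ and $q=\ceil{(1+\eps)\Delta/(2\log n)}$. Let $G$ be a graph of order at most $n$ and maximum degree at most $\Delta$, in which each vertex is similar to at most $n^{0.17}$ others. Then whp all but at most $\eps n$ vertices of a random orientation of $G$ can be covered by $q$ acyclic sets.
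\end{proposition}

\begin{proof}
Let $T=\ceil{20/\eps}$, $\delta=(\log n)^{-0.1}$ and $\mu=\Delta/(qT)$. Thus $\mu=\Theta(\log n)$ and $T\mu\le2\log n/(1+\eps)$. Put
\[
q_1=q,\qquad D_1=\ceil{(1+\delta)\Delta/T},\qquad C_1=\sqrt n/\log^2n.
\]
For $1\le t\le T$, define $\mu_t=D_t/q_t$, $\theta_t=\PP[\Bin(D_t,1/q_t)\le\mu_t/2]$, and
\[
q_{t+1}=\lfloor(1-\delta)\theta_tq_t\rfloor,\qquad D_{t+1}=\ceil{(1+2\delta)\theta_tD_t},\qquad C_{t+1}=2\theta_tC_t.
\]
Let $\kappa=(1-\log2)/2$. By induction and Stirling's formula, $\mu_t=(1+O(\delta))\mu$, $\theta_t=\ee^{-(\kappa+o(1))\mu}$, and
\begin{equation}\label{eq:sizes}
q_t,\ D_t,\ C_t=n^{1/2+o(1)}\ee^{-\kappa\mu(t-1)}\ge n^{0.19},\qquad C_t/q_t=O(\log^{-3/2}n).
\end{equation}
The lower bound $n^{0.19}$ holds because $\kappa T\mu<0.307\log n$.

By Lemma~\ref{lem:chernoff}, we can partition $V(G)$ into \emph{layers} $V_1,\dots,V_T$ so that every vertex has at most $D_1$ neighbours in each layer. Order the vertices layer by layer, and let $t(v)$ be the index of the layer of $v$.

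\medskip\noindent\emph{Step 1: a random colouring.}
We colour $V_t$ in round $t$. At the start of this round, each uncoloured vertex has a list of exactly $q_t$ colours from $\{1,\dots,q\}$. Let $U_a$ be the set of uncoloured vertices whose list contains the colour $a$. We maintain the following properties for every colour $a$ and every $t'\ge t$; they clearly hold when $t=1$.
\begin{enumerate}[label=(\roman*)]
\item\label{I1} Every vertex has at most $D_t$ neighbours in $U_a\cap V_{t'}$.
\item\label{I2} Every vertex already coloured $a$ has at most $D_t/2$ neighbours in $U_a\cap V_{t'}$.
\item\label{I3} Two distinct vertices that are not similar have at most $C_t$ common neighbours in $U_a$.
\end{enumerate}
In round $t$, each vertex of $V_t$ independently picks a uniformly random colour from its list. For $u\in U_a\setminus V_t$, let $\xi(u,a)$ be the number of neighbours of $u$ in $V_t$ that pick $a$, plus an independent $\Bin(D_t-|N(u)\cap U_a\cap V_t|,1/q_t)$ variable. Thus $\xi(u,a)$ has distribution $\Bin(D_t,1/q_t)$. We say that $u$ \emph{retains} $a$ if $\xi(u,a)\le\mu_t/2$. The new list of $u$ consists of the first $q_{t+1}$ colours that it retains. The process \emph{fails}, and stops, if some vertex retains too few colours or if one of \ref{I1}--\ref{I3} is violated at the start of the next round.

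For a fixed $u$, the indicators that $u$ retains the various colours are decreasing functions of disjoint sets of negatively associated variables. They are therefore negatively associated~\cite{DR}. By Lemma~\ref{lem:chernoff}, $u$ retains at least $q_{t+1}$ colours with probability $1-n^{-\omega(1)}$.

\begin{claim}
Let $A\subseteq U_a\setminus V_t$ and $\theta=\theta_t$. With probability $1-n^{-\omega(1)}$, at most $(1+\delta)\theta|A|+n^{0.18}$ vertices of $A$ retain $a$. If $A\subseteq N(x)$ for some $x\in U_a\cap V_t$ and we condition on $x$ picking $a$, then the same holds with $\theta=\theta_t/2$.
\end{claim}

In both cases each vertex of $A$ retains $a$ with probability at most $\theta$. In the second case this is because, with $\xi\sim\Bin(D_t,1/q_t)$, that probability equals $\EE[\xi\mathbf 1_{\xi\le\mu_t/2}]/\mu_t\le\theta_t/2$.

Let $j=\ceil{\log^{1.2}n}$, and let $u_1,\dots,u_j\in A$ be distinct and pairwise not similar. By~\ref{I3}, at most $jC_t$ of the random summands of $\xi(u_i,a)$ occur in some other $\xi(u_{i'},a)$. Removing these summands gives independent variables $\xi_i'\le\xi(u_i,a)$. The removed summands are independent of $\xi_i'$, and they all vanish with probability at least $1-jC_t/q_t=1-o(\delta)$. Hence $\PP[\xi_i'\le\mu_t/2]\le(1+o(\delta))\theta$. So $u_1,\dots,u_j$ all retain $a$ with probability at most $((1+o(\delta))\theta)^j$.

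Now let $A'\subseteq A$ be nonempty and contain no similar pair. Let $Y$ count its vertices that retain $a$, and put $y=(1+\delta)\theta|A'|$. Then
\[
\PP[Y\ge y+j]\le\frac{\EE[Y(Y-1)\cdots(Y-j+1)]}{y^j}\le\Big(\frac{1+o(\delta)}{1+\delta}\Big)^j=n^{-\omega(1)}.
\]
The claim follows, since $A$ can be partitioned greedily into at most $n^{0.17}+1$ such sets $A'$.

Apply the claim to the polynomially many sets in \ref{I1}--\ref{I3}, using its second part for~\ref{I2} at the vertices of $V_t$. By~\eqref{eq:sizes}, the term $n^{0.18}$ is absorbed in the definitions of $D_{t+1}$ and $C_{t+1}$. So the process fails with probability $o(1)$.

When the process ends, we uncolour every vertex that has more than $(1+\sqrt\delta)\mu/2$ neighbours of its own colour in some other layer, or more than $2\mu$ in its own layer. For earlier layers this never happens, by the rule for retaining colours. For a later layer, or for the layer of the vertex itself, it happens with probability $o(1)$ by \ref{I2} or~\ref{I1}, respectively, and Chebyshev's inequality. Hence, with probability at least $1/2$, the process succeeds and at most $\eps n/2$ vertices are uncoloured. Let $\nu$ be the distribution of the resulting partial colouring, conditioned on this event.

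\medskip\noindent\emph{Step 2: the distribution $\nu$ is well spread.}
A set is \emph{monochromatic} if all of its vertices are coloured and have the same colour. For $|S|\ge2$, put
\[
\phi(S)=\prod_{v\in S\setminus\{\min S\}}\frac1{q_{t(v)}}.
\]
Revealing the colours in order shows that, under $\nu$, given disjoint sets $S_1,\dots,S_r$ are all monochromatic with probability at most $2\prod_i\phi(S_i)$.

Let $\sigma$ be in the support of $\nu$, and let $S$ be monochromatic under $\sigma$ with $|S|\ge2$. We claim that
\begin{equation}\label{eq:spread}
2^{e(S)}\phi(S)\le n^{-\eps|S|/20}.
\end{equation}
Each edge of $G[S]$ distributes one unit of charge to its ends. An edge between two layers gives $1/(2\log2)$ to its earlier end and the rest to its later end. An edge within a layer gives $1/2$ to each end. The charge $x_v$ of a vertex $v\in S\cap V_t$ then satisfies
\[
x_v\log2\le\frac\mu2\Big(\big(\log2-\tfrac12\big)(t-1)+\tfrac12(T-t)\Big)+\mu+o(\log n).
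\]
Combining this with~\eqref{eq:sizes}, the terms depending on $t$ cancel, and we get
\[
\log\frac{2^{x_v}}{q_t}\le\frac{T\mu}4+\mu-\Big(\frac12-o(1)\Big)\log n\le\Big(\frac1{2(1+\eps)}+\frac\eps{10}-\frac12+o(1)\Big)\log n\le-\frac\eps{10}\log n.
\]
Multiplying over $v\in S$ and using $q\le\sqrt n$ gives $2^{e(S)}\phi(S)\le n^{1/2-\eps|S|/10}$. This proves~\eqref{eq:spread} when $|S|\ge10/\eps$. For smaller $S$, we have $2^{e(S)}=O(1)$ and $\phi(S)\le n^{-0.19(|S|-1)}$, which also gives~\eqref{eq:spread}.

\medskip\noindent\emph{Step 3: the second moment.}
Orient $G$ at random, independently of the above, and let $G'$ be the backedge graph for our fixed order. It contains each edge of $G$ independently with probability $1/2$. Let $M(\sigma)$ be the set of monochromatic edges of $G$ under $\sigma$, and define
\[
Z=\sum_\sigma\nu(\sigma)\,2^{|M(\sigma)|}\,\mathbf 1_{M(\sigma)\cap E(G')=\emptyset}.
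\]
Then $\EE Z=1$ and $\EE Z^2=\sum_{\sigma,\sigma'}\nu(\sigma)\nu(\sigma')2^{|M(\sigma)\cap M(\sigma')|}$.

Fix $\sigma$, and let $\mathcal S$ be the family of vertex sets of size at least $2$ that induce a connected subgraph of $M(\sigma)$. The nontrivial components of $M(\sigma)\cap M(\sigma')$ are disjoint members of $\mathcal S$ that are monochromatic under $\sigma'$. Summing over all possible families of components gives
\[
\sum_{\sigma'}\nu(\sigma')2^{|M(\sigma)\cap M(\sigma')|}\le2\prod_{S\in\mathcal S}\big(1+2^{e(S)}\phi(S)\big).
\]
The graph $M(\sigma)$ has maximum degree at most $T\mu\le2\log n$, so $\mathcal S$ has at most $n(2\ee\log n)^i$ members of size $i$. By~\eqref{eq:spread}, the product is $\ee^{o(n)}$. Therefore $\PP[Z>0]\ge(\EE Z)^2/\EE Z^2\ge\ee^{-o(n)}$.

Let $f$ be the least number of vertices whose deletion makes $G'$ $q$-colourable. If $Z>0$, then $f\le\eps n/2$. Changing the edges from one vertex to the earlier vertices changes $f$ by at most $1$. So Lemma~\ref{lem:mcd} gives $\PP[|f-\EE f|\ge\eps n/4]\le2\ee^{-\eps^2n/8}$. This forces $\EE f\le3\eps n/4$, and hence $f\le\eps n$ whp. Independent sets of $G'$ are acyclic, which completes the proof.
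\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Fix a small $\eps>0$. At most $2n^{7/6-0.17}=o(n)$ vertices are similar to more than $n^{0.17}$ others, and we set them aside.

If $\Delta(G)\ge\sqrt2\,\ell$, then some neighbourhood is an acyclic set of at least this size. Otherwise, apply Proposition~\ref{prop:random} with $c=\sqrt2$. Whp one of the $q$ acyclic sets has size at least $(1-2\eps)n/q=(\sqrt2-O(\eps))\ell$. This proves the first bound.

For the second, let $\lambda=\sqrt{2/\ee}\,\ell$. Greedily remove at most $\eps n/\lambda$ neighbourhoods to bring the maximum degree down to at most $d=\lambda/\eps$. In the remaining graph, the left side of~\eqref{eq:C4} is at most $d^2\sqrt n/\log^2n+d^2(n^{0.17}+1)=o(\lambda^3)$. So Lemma~\ref{lem:remove} applies and leaves a graph of maximum degree at most $(1+\eps)\lambda$. This graph does not depend on the orientation, and we apply Proposition~\ref{prop:random} to it. At most $3\eps n$ vertices remain uncovered in total, and we colour them using~\eqref{eq:left}. Whp,
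\[
\dich(D)\le\Big(\frac1\ee+2\eps\Big)\frac n\lambda+\ceil{\frac{(1+\eps)^2\lambda}{2\log n}}+2\sqrt{3\eps}\,\frac n\ell=\Big(\sqrt{2/\ee}+O(\sqrt\eps)\Big)\frac n\ell.
\]
Both bounds follow, as $\eps$ is arbitrarily small. The graphs of Theorem~\ref{thm:constr} show that the constants are best possible.
\end{proof}

\end{document}
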